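\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\epsilon}

\begin{document}

\title[Long progressions in sumsets]{Long progressions in sumsets: A short proof of the Szemer\'edi--Vu theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11B25, 11P70, 11B75}

\begin{abstract}
Let $l^*A$ be the set of sums of $l$ distinct elements of a set $A\subset\{1,\dots,n\}$. Szemer\'edi and Vu proved that if $l\le |A|/2$ and $l^d|A|\ge Cn$, then $l^*A$ contains a proper generalized arithmetic progression of some rank $1\le d'\le d$ and volume at least $cl^{d'}|A|$, where $C,c>0$ depend only on $d$. We give a short, self-contained proof for the whole range of parameters. It does not use Freiman's theorem. The same proof covers ordinary sumsets, sums of different sets, and sums modulo a prime.
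\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Overview}

Repeated addition creates arithmetic structure. For a subset $A$ of $[n]=\{1,\dots,n\}$, one can measure this by the progressions that must appear in the sumset
$$lA=\{a_1+\dots+a_l \mid a_i\in A\},$$
or in the restricted sumset
$$l^*A=\{a_1+\dots+a_l \mid a_i\in A,\ a_i\ne a_j \text{ for } i\ne j\}.$$

Szemer\'edi and Vu \cite{SV} found that the answer changes abruptly when $l^d|A|$ passes $n$, for each $d=1,2,\dots$. Above this threshold, $lA$ contains an arithmetic progression of length $\Omega(l|A|^{1/d})$, which is a side of a large proper generalized progression. Their strongest result is that $l^*A$ behaves in the same way whenever $l\le |A|/2$. This result is also much the hardest part of their paper, and our purpose is to give a simple proof of it.

The proof has two independent halves. One shows that $l^*A$ contains a translate of an ordinary sumset
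$$m(B-B),\qquad\text{where } B\subset A,\quad |B|\ge |A|/2,\quad m=\Omega(l).$$
This takes only a greedy selection and the pigeonhole principle. In particular, the requirement of distinct summands is removed before anything is known about the structure of $A$. The other half finds the progression in $m(B-B)$ by a covering argument and one Fourier computation. We quote no theorem from additive combinatorics or the geometry of numbers, and we never split into cases according to the sizes of $l$ and $|A|$.

The paper is arranged as follows.

\begin{itemize}
\item Section 2 states the theorems, compares the known proofs, and records the sources of the ideas we use.
\item Section 3 finds a large proper progression in $m(B-B)$.
\item Section 4 proves the main lemma, which places $m(B-B)$ inside a sum of different sets. The theorem for $lA$ follows.
\item Section 5 deduces the theorem for $l^*A$ from the same lemma.
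\item Section 6 lists the changes needed modulo a prime.
\end{itemize}

\section{Long progressions in $l^*A$ and $lA$}

\subsection{The theorems}

A \emph{generalized arithmetic progression} (GAP) of rank $r$ is a set presented as
$$P=\{z+u_1x_1+\dots+u_rx_r \mid u_i\in\Z,\ 0\le u_i\le N_i\},$$
where the $N_i$ are positive integers. Its \emph{volume} is $N_1\cdots N_r$. It is \emph{proper} if different vectors $(u_1,\dots,u_r)$ give different sums, in which case $|P|$ exceeds the volume. The main theorem is Theorem 7.1 of \cite{SV}.

\begin{theorem}\label{main}
For every positive integer $d$ there exist $C,c>0$ with the following property. If $A\subset[n]$ and the positive integer $l$ satisfy $l\le |A|/2$ and $l^d|A|\ge Cn$, then for some $1\le d'\le d$ there is a proper GAP of rank $d'$ and volume at least $cl^{d'}|A|$ inside $l^*A$.
\end{theorem}

On the way we prove the version in which summands may repeat. It contains Theorem 5.1 of \cite{SV}, and the case of equal sets is Theorem 3.12 there.

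\begin{theorem}\label{different}
For every positive integer $d$ there exist $C,c>0$ with the following property. If $A_1,\dots,A_l\subset[n]$ have $a\ge2$ elements each and $l^da\ge Cn$, then for some $1\le d'\le d$ there is a proper GAP of rank $d'$ and volume at least $cl^{d'}a$ inside $A_1+\dots+A_l$.
\end{theorem}

The condition $a\ge2$ is clearly necessary and is left implicit in \cite{SV}. In either theorem, the longest side of the GAP gives the arithmetic progression mentioned in the Overview.

\subsection{Some previous proofs}

For $lA$ and $d=1$ the result is due to S\'ark\"ozy \cite{Sar}. For general $d$, Szemer\'edi and Vu treat $lA$ by means of Freiman's theorem in Bilu's form, filling lemmas and rank reduction. Tao and Vu gave other proofs for $lA$ in \cite[Theorem 12.4]{TVbook} and \cite{TV}. The latter works in all abelian groups, and uses a Freiman-type theorem, rank reduction and a discrete John theorem. To pass from $lA$ to $l^*A$, Sections 7 and 8 of \cite{SV} prove a further structure theorem for $A$, and then apply an iterated tiling and a random splitting.

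Conlon, Fox and Pham developed another approach for the set of all subset sums, first for $|A|\ge C\sqrt n$ \cite{CFP1} and then for $|A|\ge Cn^{1/k}$ \cite{CFP2}. The second paper is the closest to ours. It passes to a stable subset of $A$, partitions it at random, and grows subset sums greedily in each part. With the help of the Freiman--Bilu theorem, these sums are shown to be dense in a common GAP. Jin and Mao \cite[Section 5]{JM} recently streamlined this argument and made it algorithmic. They remove the probabilistic steps and Bilu's refinement, but keep Freiman's theorem. The theorems of Conlon, Fox and Pham also give homogeneous progressions, a property that is not part of Theorem \ref{main} and that we do not pursue.

\subsection{Sources of the ideas}

The plan of finding an ordinary sumset inside $l^*A$ comes from \cite{SV}. The subadditivity of $x\mapsto|(S+x)\setminus S|$ has been used for subset sums since Erd\H os and Heilbronn \cite{EH} and Olson \cite{Ols}, and it drives the greedy growth in \cite{CFP1,CFP2}. Lemma \ref{periods} is the usual way of turning almost periods into an inclusion; compare \cite{CS}. Choosing a set that optimizes a ratio is in the spirit of Petridis \cite{Pet}. What appears to be new is Lemma \ref{greedy}, together with the selection rule and the pairing that prove it.

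Section 3 is a short arrangement of known methods. It uses Ruzsa's covering argument \cite{Ruz2} and Bogolyubov's argument \cite{Bog,Ruz1}. The route from slow growth to a Bohr set, and from there to a progression, follows work of Green and Ruzsa \cite{GR} and Sanders \cite{San}. The persistence of small doubling at larger scales is known even in nonabelian groups \cite{BT}. Lemma \ref{short} adapts to arbitrary finite sets the bound for lattice points in terms of successive minima \cite{BHW}. We prove everything that we use.

\section{Progressions in $m(B-B)$}

\begin{lemma}\label{gap}
For every positive integer $D$ there exist $m_0,\gamma>0$ with the following property. Let $m\ge m_0$ be an integer, and let $B$ be a finite set of at least two integers such that
$$|m(B-B)|\le m^D|B|.$$
Then $m(B-B)$ contains a proper GAP of some rank $1\le r\le16^D$ and volume at least $\gamma m^r|B|$.
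\end{lemma}

We shall map the integers into a normed space so that the elements of $B-B$ have norm $O(1/m)$, while every integer of norm at most $1/6$ lies in $m(B-B)$. Short, linearly independent differences will then generate the GAP.

Put $E=B-B$ and $K=16^D$. Note that $E=-E$, that $|E|\ge|B|$, and that $0\in E\subset2E\subset3E\subset\cdots$. Throughout the proof, $m$ is sufficiently large in terms of $D$.

\subsection{A covering argument}

\begin{fact}\label{cover}
There are a set $H=hE$ with $1\le h\le\sqrt m$ and a set $Y\subset3H$ with $|Y|\le K$ such that $3H\subset Y+2H$.
\end{fact}

\begin{proof}[Proof of Fact \ref{cover}]
Let $j$ be the least integer with $4^j>\sqrt m$. Then $4^j\le m$, so $|4^jE|\le m^D|E|<K^j|E|$. Hence for some $h\in\{1,4,\dots,4^{j-1}\}$ the set $H=hE$ satisfies $|4H|\le K|H|$. Take a maximal $Y\subset3H$ such that the sets $y+H$, $y\in Y$, are disjoint. They lie in $4H$, so $|Y|\le K$. For $x\in3H$, the set $x+H$ meets some $y+H$, and therefore $x\in y+2H$.
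\end{proof}

This covering controls the growth at scale $m$ as well.

\begin{fact}\label{invariant}
There are a constant $L=L(D)>1$ and a nonempty set $S=-S$ such that
$$4S\subset mE,\qquad |2S|\le L|S|,\qquad |S+E|\le(1+L/m)|S|.$$
\end{fact}

\begin{proof}[Proof of Fact \ref{invariant}]
Put $p=\lfloor m/8\rfloor$, $j=\lceil m/h\rceil$ and $g=\lfloor p/(6Kh)\rfloor$. Since $h\le\sqrt m$ and $m$ is large, we have $g\ge1$, $j/g\le50K$ and $(3Kg+2)h\le p$.

Iterating Fact \ref{cover} gives $(j+2)H\subset jY+2H$. Thus every element of $mE$ has the form
$$\sum_{y\in Y}u_yy+x,\qquad 0\le u_y\le j,\quad x\in2H.$$
Round each $u_y$ down to a multiple of $g$. The part removed, together with $x$, lies in $(3Kg+2)H\subset pE$. There are at most $M=(50K+1)^K$ choices for the rounded coefficients, so $|mE|\le M|pE|$.

The $p$ increments $|(k+1)E|-|kE|$, $p\le k<2p$, add up to at most $|mE|$. Choose $k$ with the smallest increment and let $S=kE$. Then $|S+E|-|S|\le M|S|/p$. Also $4S\subset mE$, and $|2S|\le|mE|\le M|S|$. We may take $L=9M$.
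\end{proof}

\subsection{Passing to a normed space}

For $\xi\in[0,1)$ let $f(\xi)=\sum_{s\in S}e^{2\pi i\xi s}$. This is real because $S=-S$. Put
$$\Gamma=\Big\{\xi\in[0,1)\ \Big|\ |f(\xi)|\ge\frac{|S|}{2\sqrt L}\Big\},\qquad \delta=\frac{L^2}{m}.$$
For an integer $x$, let $\psi(x)$ be the function on $\Gamma$ whose value at $\xi$ is the number in $(-1/2,1/2]$ congruent to $\xi x$ modulo $1$. We view $\psi(x)$ as a vector in the space of bounded real functions on $\Gamma$, with the supremum norm. For integers $u_i$ and $x_i$,
\begin{equation}\label{additive}
\psi\Big(\sum_iu_ix_i\Big)=\sum_iu_i\psi(x_i)\qquad\text{whenever}\quad\sum_i|u_i|\,\|\psi(x_i)\|<\frac12.
\end{equation}
Indeed, at each $\xi$ the two sides are congruent modulo $1$ and lie in $(-1/2,1/2]$.

\begin{fact}\label{norm}
The map $\psi$ has the following properties.
\begin{itemize}
\item[(a)] If $x\in E$, then $\|\psi(x)\|<\delta$.
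\item[(b)] If $\|\psi(x)\|\le1/6$, then $x\in mE$.
\item[(c)] If $\psi(x)=0$, then $x=0$.
\item[(d)] The linear span of $\psi(E)$ has dimension at most $K$.
\end{itemize}
\end{fact}

\begin{proof}[Proof of Fact \ref{norm}]
(a) Both $S$ and $S+x$ lie in $S+E$, so their symmetric difference has at most $2L|S|/m$ elements. Hence
$$|e^{2\pi i\xi x}-1|\,|f(\xi)|\le 2L|S|/m.$$
Since $|e^{2\pi i\theta}-1|\ge4|\theta|$ for $|\theta|\le1/2$, we get $\|\psi(x)\|\le L^{3/2}/m<\delta$.

(b) The integral $I=\int_0^1f^4$ counts the solutions of $s_1+s_2=s_3+s_4$ in $S$. By Cauchy--Schwarz, $I\ge|S|^4/|2S|\ge|S|^3/L$. As $\int_0^1f^2=|S|$, the complement of $\Gamma$ contributes at most $|S|^3/(4L)\le I/4$ to $I$. On $\Gamma$ we have $\cos(2\pi\xi x)\ge1/2$. So the number of representations of $x$ as a sum of four elements of $S$ is
$$\int_0^1f(\xi)^4\cos(2\pi\xi x)\,d\xi\ \ge\ \frac12\cdot\frac{3I}4-\frac I4\ >\ 0.$$
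Thus $x\in4S\subset mE$.

(c) By \eqref{additive} and (b), all multiples of $x$ lie in the finite set $mE$.

(d) Let $W$ be the span of $\psi(Y)$, so that $\dim W\le K$. Choose $x\in H$ for which the distance $\rho$ from $\psi(x)$ to $W$ is largest. By Fact \ref{cover}, $3x=y+x'+x''$ with $y\in Y$ and $x',x''\in H$. Here $x,x',x''$ are sums of $h$ elements of $E$, and $y$ is a sum of $3h$ such elements. Since $5h\delta\le5L^2/\sqrt m<1/2$, part (a) and \eqref{additive} give
$$3\psi(x)=\psi(y)+\psi(x')+\psi(x'').$$
Therefore $3\rho\le2\rho$. So $\rho=0$, and $\psi(E)\subset\psi(H)\subset W$.
\end{proof}

\subsection{Short independent differences}

\begin{lemma}\label{short}
Let $T$ be a finite set of diameter less than $\delta$ in a real normed space, and suppose that $T-T$ spans a space of dimension $r\ge1$. Then $T-T$ contains linearly independent vectors $v_1,\dots,v_r$ such that
$$|T|\le5^{r^2}\prod_{i=1}^r\frac{\delta}{\|v_i\|}.$$
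\end{lemma}

\begin{proof}[Proof of Lemma \ref{short}]
Start with $W_0=\{0\}$. For $i=1,\dots,r$, let $v_i$ be a shortest vector of $T-T$ outside $W_{i-1}$, and let $W_i$ be the span of $v_1,\dots,v_i$. Put $\lambda_i=\|v_i\|$ and $\lambda_{r+1}=\delta$, so that $\lambda_1\le\dots\le\lambda_{r+1}$. Let $t_i$ be the largest size of a subset of $T$ of diameter less than $\lambda_i$. Then $t_1=1$ and $t_{r+1}=|T|$.

Suppose that $1\le i\le r$ and that $U\subset T$ has diameter less than $\lambda_{i+1}$. Then $U$ lies in a translate of $W_i$, and we work in this $i$-dimensional affine space. Take a maximal $U'\subset U$ whose points are at mutual distance at least $\lambda_i/2$. The open balls of radius $\lambda_i/4$ around these points are disjoint, and lie in one ball of radius $5\lambda_{i+1}/4$. Comparing volumes gives $|U'|\le(5\lambda_{i+1}/\lambda_i)^i$. The open balls of radius $\lambda_i/2$ around the same points cover $U$, and each contains at most $t_i$ points of $U$. Hence
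$$t_{i+1}\le(5\lambda_{i+1}/\lambda_i)^i\,t_i.$$
Multiplying these inequalities gives $|T|\le5^{r(r+1)/2}\delta^r/(\lambda_1\cdots\lambda_r)$.
\end{proof}

\subsection{Proof of Lemma \ref{gap}}

Translate $B$ so that $0\in B$, and hence $B\subset E$. Let $T=\psi(B)$. By \eqref{additive}, $\psi(b)-\psi(b')=\psi(b-b')$ for $b,b'\in B$, so $T-T=\psi(E)$. Fact \ref{norm} now shows that $|T|=|B|\ge2$, that $T$ has diameter less than $\delta$, and that $T-T$ spans a space of dimension $r$ with $1\le r\le K$.

Let $v_i=\psi(x_i)$, with $x_i\in E$, be the vectors given by Lemma \ref{short}. Put
$$N_i=\Big\lfloor\frac1{6r\|v_i\|}\Big\rfloor,\qquad P=\{u_1x_1+\dots+u_rx_r\mid 0\le u_i\le N_i\}.$$
By \eqref{additive}, $\psi$ sends the element $\sum u_ix_i$ of $P$ to $\sum u_iv_i$. This vector has norm at most $1/6$, so $P\subset mE$. As the $v_i$ are linearly independent, $P$ is proper. Finally, $6K\delta\le1$ for large $m$, so $N_i\ge1/(12r\|v_i\|)$ and
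$$N_1\cdots N_r\ \ge\ \frac{|B|}{5^{r^2}(12r\delta)^r}\ \ge\ \gamma m^r|B|,\qquad\text{where }\gamma=(12K5^KL^2)^{-K}.$$
This proves the lemma. \qed

\subsection{The rank}

The crude bound on the rank in Lemma \ref{gap} is enough, because a proper GAP of rank greater than $d$ and of the volume just obtained does not fit in our sumsets.

\begin{corollary}\label{finish}
For every positive integer $d$ and every $0<\ep\le1$ there exist $C,c>0$ with the following property. Let $l$ and $a$ be positive integers, and let $U$ be a set of integers with $|U|\le l^{d+1}a/C$. Suppose that $U$ contains a translate of $m(B-B)$, where $m\ge\ep l$ and $|B|\ge\max\{2,a/2\}$. Then $U$ contains a proper GAP of some rank $1\le d'\le d$ and volume at least $cl^{d'}a$.
\end{corollary}

\begin{proof}[Proof of Corollary \ref{finish}]
We have
$$|B|\le|m(B-B)|\le|U|\le\frac{2}{C\ep^{d+1}}\,m^{d+1}|B|.$$
So if $C$ is large, then $m$ is large and Lemma \ref{gap} applies with $D=d+1$. It gives a proper GAP in $U$ of rank $1\le r\le K=16^{d+1}$ and volume at least $cl^ra$, where $c=\gamma\ep^K/2$ does not depend on $C$. By properness, $cl^ra\le|U|\le l^{d+1}a/C$. Taking $C>1/c$ forces $r\le d$.
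\end{proof}

\section{Sums of different sets}

\subsection{The basic idea}

If a set $S$ is almost invariant under the translations in a set $E$, and some number has many representations in $S+T$, then $S+T$ contains a translate of a long sum of copies of $E$.

\begin{lemma}\label{periods}
Let $S,T,E$ be nonempty finite subsets of an abelian group, and suppose that $|(S+x)\setminus S|\le\Delta$ for all $x\in E$. If the positive integer $j$ satisfies
$$j\Delta<\frac{|S||T|}{|S+T|},$$
then $S+T$ contains a translate of $jE$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{periods}]
Comparing both $S+x+y$ and $S$ with $S+y$, we see that
$$|(S+x+y)\setminus S|\le|(S+x)\setminus S|+|(S+y)\setminus S|.$$
Hence, for each $x\in jE$, at most $j\Delta$ elements $s\in S$ have $s+x\notin S$. By averaging, some $z$ has more than $j\Delta$ representations $z=s+t$ with $s\in S$ and $t\in T$. Given $x\in jE$, one of these representations has $s+x\in S$. Then $z+x=(s+x)+t\in S+T$.
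\end{proof}

We shall take $S$ to be a sum of $k$ of the available sets, with both $k$ and the sets chosen to maximize $|S|/k^\alpha$ for a large constant $\alpha$. Adding one more set then enlarges $S$ by a factor $1+O(1/k)$, and adding $k$ more sets enlarges it by a factor $O(1)$. If the sum $T$ of these $k$ sets is about as large as $S$, Lemma \ref{periods} applies with $j=\Omega(k)$. To find such a $T$, we repeat the selection many times and match the outcomes by the pigeonhole principle.

\subsection{The main lemma}

In Section 5 certain sets cannot be used together, and we record such conflicts in a graph. Let $G$ be a finite graph in which each vertex $v$ carries a set $F_v$ of integers. For a set $X$ of vertices, write
$$\Sigma(X)=\sum_{v\in X}F_v$$
for the sumset of the sets it carries. As usual, $X$ is \emph{independent} if it spans no edge. We say that a vertex $v\notin X$ is \emph{free} for $X$ if $X\cup\{v\}$ is independent.

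\begin{lemma}\label{greedy}
For every positive integer $D$ there exist $l_0$ and $0<\ep\le1$ with the following property. Let $l\ge l_0$. Suppose that every $F_v$ is a $w$-element subset of $[n]$, that $n\le l^Dw$, and that every independent set of fewer than $l$ vertices has a free vertex. Then there are an independent set $X$ with $|X|\le l/2$ and an integer $m\ge\ep l$ such that $\Sigma(X)$ contains a translate of $mE$, where
$$E=\bigcup_{v\text{ free for }X}(F_v-F_v).$$
\end{lemma}

\begin{proof}[Proof of Lemma \ref{greedy}]
Put $q=\lceil l^{1/5}\rceil$, $\alpha=5D+2$ and $R=2^\alpha$. Every nonempty set $Z$ of vertices satisfies
\begin{equation}\label{trivial}
w\le|\Sigma(Z)|\le|Z|n.
\end{equation}

\smallskip\noindent\emph{The selection.}
We choose sets of vertices $X_1,X_2,\dots$ in turn, and stop as soon as their total size reaches $l/4$. At step $t$, a \emph{candidate} is a set $Z$ of at least $q$ vertices, disjoint from $X_1\cup\dots\cup X_{t-1}$, such that $X_1\cup\dots\cup X_{t-1}\cup Z$ is independent. Since $l/4+q\le l$, there is a candidate with exactly $q$ vertices. Let $X_t$ be a candidate that maximizes
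$$\frac{|\Sigma(Z)|}{|Z|^\alpha}.$$

Comparing $X_t$ with a candidate of size $q$ and using \eqref{trivial}, we get $w/q^\alpha\le n/|X_t|^{\alpha-1}$. As $n/w\le q^{5D}=q^{\alpha-2}$, it follows that
$$q\le|X_t|\le q^2.$$
Let $X$ be the union of all the $X_t$. It is independent, and $l/4\le|X|\le l/4+q^2\le l/2$. Define $E$ from this $X$ as in the statement.

\smallskip\noindent\emph{The pairing.}
Define the \emph{type} of $X_t$ to be the pair
$$\big(|X_t|,\ \lfloor\log_2|\Sigma(X_t)|\rfloor\big).$$
By \eqref{trivial}, $w\le|\Sigma(X_t)|\le l^{D+1}w$, so there are $O_D(q^2\log l)$ types. Split the sets of each type into pairs, leaving at most one over. The sets left over contain $O_D(q^4\log l)=o(l)$ vertices altogether. For large $l$, the paired sets therefore contain at least $l/5$ vertices.

\smallskip\noindent\emph{The sum of a pair.}
Consider a pair $X_s,X_t$ with $s<t$. Let $k$ be their common size, and put $S=\Sigma(X_s)$ and $T=\Sigma(X_t)$. The types agree, so $|T|>|S|/2$. The set $X_s\cup X_t$ was a candidate at step $s$, and so was $X_s\cup\{v\}$ for every $v$ that is free for $X$. By the choice of $X_s$,
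$$|S+T|\le R|S|,\qquad |S+F_v|\le\Big(1+\frac1k\Big)^\alpha|S|\le\Big(1+\frac Rk\Big)|S|.$$
The first inequality gives $|S||T|/|S+T|>|S|/(2R)$. The second gives, for $b,b'\in F_v$,
$$|(S+b-b')\setminus S|=|(S+b)\setminus(S+b')|\le|S+F_v|-|S|\le R|S|/k.$$
Apply Lemma \ref{periods} with $\Delta=R|S|/k$. It shows that $S+T$ contains a translate of $jE$, where
$$j=\Big\lfloor\frac{k}{2R^2}\Big\rfloor\ge\frac{k}{4R^2}.$$
Here we used that $k\ge q\ge2R^2$ for large $l$.

\smallskip
The set $E$ is the same for all pairs, and the values of $k$ for the different pairs add up to at least $l/10$. Add the inclusions just obtained, together with one fixed element of $\Sigma(X_t)$ for each $X_t$ left over. We find a translate of $mE$ in $\Sigma(X)$ with $m\ge l/(40R^2)$.
\end{proof}

\subsection{Proof of Theorem \ref{different}}

Since $a\le n$, we have $l^d\ge C$. Taking $C$ large, we may thus assume that $l$ is large and that $n\le l^da$. Apply Lemma \ref{greedy} to the graph on $\{1,\dots,l\}$ with no edges, with $F_i=A_i$, $w=a$ and $D=d$. Let $B=A_i$ for some $i\notin X$. Then $B-B\subset E$, so $U=A_1+\dots+A_l$ contains a translate of $m(B-B)$ with $m\ge\ep l$. Here $\ep$ depends only on $d$. As $|U|\le ln\le l^{d+1}a/C$, Corollary \ref{finish} gives the required GAP. \qed

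\section{Sumsets with distinct summands}

\subsection{Proof of Theorem \ref{main}}

Again $l^d\ge C$, so we may assume that $l$ is large. Put $w=\lfloor|A|/l\rfloor$. Then $w\ge2$ and $lw\le|A|\le2lw$. For $C\ge2$ this gives $n\le l^{d+1}w$.

Let the vertices of $G$ be the $w$-element subsets of $A$, each carrying itself, and join two of them if they intersect. An independent set is then a family of disjoint subsets. Since $lw\le|A|$, any such family with fewer than $l$ members can be enlarged. So Lemma \ref{greedy} applies with $D=d+1$, and gives $X$, $E$ and $m\ge\ep l$.

Let $B$ consist of the elements of $A$ that lie in no member of $X$. Then
$$|B|\ge|A|-lw/2\ge|A|/2\ge w\ge2.$$
Any two elements of $B$ lie in a $w$-element subset of $B$, and such a subset is free for $X$. Hence $B-B\subset E$.

Enlarge $X$ to an independent set $X'$ with exactly $l$ members. These members are disjoint, so $\Sigma(X')\subset l^*A$. Moreover, $\Sigma(X')$ contains a translate of $\Sigma(X)$. Therefore $l^*A$ contains a translate of $m(B-B)$. As $|l^*A|\le ln\le l^{d+1}|A|/C$, Corollary \ref{finish} with $a=|A|$ completes the proof. \qed

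\subsection{Distinct summands from different sets}

Following \cite{SV}, the \emph{star sum} of $A_1,\dots,A_l$ is the set of sums $a_1+\dots+a_l$ with $a_i\in A_i$ and with the $a_i$ distinct. Theorem 8.13 of \cite{SV} extends Theorem \ref{main} to star sums, and the details of its proof are omitted there. Its statement has no upper bound on $l$, but some restriction is needed: if the sets coincide and $l\ge|A_1|$, then the star sum has at most one element. We impose the same bound as in Theorem \ref{main}.

\begin{theorem}\label{star}
Under the additional assumption $l\le a/2$, Theorem \ref{different} holds with the star sum of $A_1,\dots,A_l$ in place of $A_1+\dots+A_l$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{star}]
Put $w=\lfloor a/l\rfloor\ge2$. As before, $l$ is large and $n\le l^{d+1}w$. The vertices are now the pairs $(i,F)$ with $F\subset A_i$ and $|F|=w$, and $(i,F)$ carries $F$. Join two vertices if their indices agree or their sets intersect. An independent set of fewer than $l$ vertices misses an index and covers at most $a-w$ integers, so it has a free vertex.

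Take $X$, $E$ and $m$ from Lemma \ref{greedy}. Choose an index $i$ not used by $X$, and let $B$ be the part of $A_i$ that $X$ does not cover. Then $|B|\ge a/2\ge w$ and $B-B\subset E$. Enlarging $X$ to an independent set of $l$ vertices shows that the star sum contains a translate of $m(B-B)$. Now apply Corollary \ref{finish}.
\end{proof}

\section{Progressions in finite fields}

Modulo a prime $n$, a sumset has at most $n$ elements rather than $ln$. As in \cite[Section 10]{SV}, this saves a factor of $l$ in the hypothesis.

\begin{theorem}\label{modular}
For every positive integer $d$ there exist $C,c>0$ with the following property. Let $n$ be prime, and let $A_1,\dots,A_l\subset\Z/n\Z$ have $a\ge2$ elements each, where $l^{d+1}a\ge Cn$. Then $A_1+\dots+A_l$ is all of $\Z/n\Z$, or it contains a proper GAP of some rank $1\le d'\le d$ and volume at least $cl^{d'}a$. If $l\le a/2$, the same is true of the star sum.
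\end{theorem}

\begin{proof}[Proof of Theorem \ref{modular}]
Since $l^{d+1}\ge C$, we may assume that $l$ is large. Lemma \ref{greedy} used the assumption $F_v\subset[n]$ only through \eqref{trivial}, which also holds in $\Z/n\Z$. Apply it with $D=d+2$ to the graph from the proof of Theorem \ref{different} or of Theorem \ref{star}. The sumset $U$ in question then contains a translate of $m(B-B)$, with $m\ge\ep l$ and $|B|\ge\max\{2,a/2\}$. Also $|U|\le n\le l^{d+1}a/C$.

In Section 3, let $\xi$ range over $\{0,1/n,\dots,(n-1)/n\}$ and replace integrals by averages. Every step remains valid in $\Z/n\Z$ except Fact \ref{norm}(c). If that assertion fails, then by Fact \ref{norm}(b) the set $m(B-B)$ contains all multiples of a nonzero residue, and so $U=\Z/n\Z$. Otherwise the proofs of Lemma \ref{gap} and Corollary \ref{finish} give the required GAP.
\end{proof}

\end{document}
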